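\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Jac}{\overline{\mathsf{Jac}}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
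\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}

\title{Syzygies of compactified Jacobians of nodal and cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of Lazarsfeld's conjecture for the compactified Jacobian of an integral curve with nodes and ordinary cusps: if $A$ is ample, then $A^n$ satisfies property $N_p$ for all $n\geq p+3$. The bound depends neither on the genus nor on the number of singular points, and it is optimal in every genus. The vanishing theorem that gives this bound on an abelian variety is false for these varieties. We replace it by a weaker condition, which can be carried across one singular point at a time using the moduli space of parabolic modules. The proof also covers Mumford's rank one degenerations of abelian varieties.
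\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equations of an abelian variety obey bounds that do not depend on its dimension. If $A$ is an ample line bundle, then $A^n$ is very ample for $n\geq3$ by Lefschetz, and normally generated in the same range by Koizumi \cite{Ko}. Normal generation is the first of the properties $N_p$ of Green and Lazarsfeld. Property $N_1$ adds that the homogeneous ideal is generated by quadrics, $N_2$ that the relations among these quadrics are generated by linear ones, and so on. Kempf \cite{Ke} established $N_p$ for $n\geq\max(3,2p+2)$. Lazarsfeld conjectured that $n\geq p+3$ suffices, as it does on an elliptic curve. This was proved by Pareschi \cite{Pa} using the Fourier--Mukai transform, and later refined by Caucci \cite{Ca}.

It is natural to ask whether these bounds survive when the abelian variety degenerates. The basic example is the compactified Jacobian $\Jac_C$ of an integral curve $C$, which parametrises torsion-free sheaves of rank one and degree zero. When $C$ has only nodes and ordinary cusps, Esteves \cite{Es} extended the theorem of Lefschetz by showing that three times the theta divisor is very ample. For stable quasi-abelian varieties of dimension $g$, Alexeev--Nakamura \cite{AN} proved very ampleness for $n\geq 2g+1$. Syzygies have been studied by Chintapalli \cite{Ch} and Jeon--Tirabassi \cite{JT} for projective bundles over abelian varieties, with applications to desingularised compactified Jacobians. These results do not take account of the gluing that produces $\Jac_C$. To our knowledge, no bound for $N_p$ on $\Jac_C$ itself was known that is independent of the curve.

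This article gives the optimal such bound for the curves considered by Esteves. We use the classical description of $\Jac_C$ in terms of the normalisation $C'\to C$ at one singular point: it is obtained by pinching a $\PP^1$-bundle over $\Jac_{C'}$ along a divisor of relative degree two. This bundle appears in the work of Oda--Seshadri \cite{OS}, as the \emph{presentation scheme} of Altman--Kleiman \cite{AK90}, and as the moduli space of \emph{parabolic modules} of Bhosle \cite{Bh} and Cook \cite{Co}.

\subsection{Outline of results}
We work over $\CC$. The main result is the following.

\begin{thmA}[Theorem \ref{thm:jac}]
Let $C$ be an integral projective curve whose singularities are nodes and ordinary cusps, and let $A$ be an ample line bundle on $\Jac_C$. If $p\geq0$ and $n\geq p+3$, then every line bundle numerically equivalent to $A^n$ satisfies property $N_p$. In particular:
\begin{itemize}
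\item $A^n$ is normally generated for $n\geq3$;
\item the homogeneous ideal of $\Jac_C$, embedded by $A^n$, is generated by quadrics for $n\geq4$.
\end{itemize}
\end{thmA}

We deduce Theorem A from a criterion, Theorem \ref{thm:main}, that holds for any variety built from an abelian variety by repeatedly pinching $\PP^1$-bundles in this way.

\subsubsection*{The abelian case}
Let $M_L$ be the kernel of the evaluation map of $L=A^n$. On an abelian variety, property $N_p$ is obtained from the vanishing
\begin{equation}\label{eq:classical}
H^1\big(M_L^{\otimes(p+1)}\otimes L^q\big)=0,\qquad q\geq1 .
\end{equation}
On a nodal cubic with $\deg L=p+3$, this fails for $q=1$ as soon as $p\geq3$ (Example \ref{ex:failure}). We therefore prove \eqref{eq:classical} only for $q\geq2$. In place of the case $q=1$, we prove the exactness of a multilinear form of the Koszul complex.

The exactness is proved by induction on the number of singular points. At a node, a filtration replaces the pinched $\PP^1$ by a cycle of at least $p+3$ lines. A syzygy of degree at most $p+2$ misses one vertex of the cycle. Cutting the cycle at that vertex removes the gluing, and reduces the problem to $\Jac_{C'}$. The terms left over in this reduction all carry a twist by at least $L^2$, so they are controlled by \eqref{eq:classical} with $q\geq2$.

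Several ingredients come from earlier work. The use of tensor powers of kernel bundles is due to Kempf and Pareschi. Comparing kernel bundles on a projective bundle and on its base follows Butler \cite{Bu}, and our degree count along the rulings is modelled on the regularity arguments of Hering--Schenck--Smith \cite{HSS}. Niu--Wei \cite{NW} filter kernel bundles along divisors much as in Lemma \ref{lm:filtration}. The passage from a cycle to a chain is the mechanism behind Hochster's formula \cite{Ho}.

\subsubsection*{Rational curves}
The bound in Theorem A cannot be lowered in any genus. Write $\Theta$ for a theta line bundle on $\Jac_C$.

\begin{corB}[Corollary \ref{co:sharp}]
Let $C$ be as in Theorem A, with normalisation $\PP^1$ and arithmetic genus $g\geq1$. For $n\geq1$, the line bundle $\Theta^n$ satisfies $N_p$ if and only if $n\geq p+3$.
\end{corB}

\subsubsection*{Rank one degenerations}
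The criterion does not require the abelian variety to be a Jacobian. It therefore extends Pareschi's theorem across the boundary of Mumford's partial compactification \cite{Mu} of the moduli space of principally polarised abelian varieties.

\begin{corC}[Corollary \ref{co:mumford}]
Let $X$ be a rank one degeneration of principally polarised abelian varieties, and let $A$ be ample on $X$. Then $A^n$ satisfies $N_p$ for $n\geq p+3$.
\end{corC}

\subsection{Other singularities}
We make no claim for reducible curves or for worse planar singularities. The proof needs each $\PP^1$-bundle to be pinched along sections with numerically trivial normal bundle, and this fails already for a tacnode.

\subsection{Structure of the paper}
Section \ref{se:kernel} introduces the condition on line bundles that we propagate, and verifies it for abelian varieties. Section \ref{se:pinch} describes compactified Jacobians as pinched $\PP^1$-bundles. Section \ref{se:comparison} shows that the condition is preserved by pinching. Section \ref{se:main} deduces the results stated above.

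\section{Kernel bundles and syzygies}\label{se:kernel}

\begin{notation}
A \emph{variety} is an integral projective scheme over $\CC$. A sheaf is \emph{acyclic} if it has no higher cohomology. It is \emph{filtered by} a class of sheaves if it is an iterated extension of finitely many members of the class. A \emph{twist} of a line bundle $L$ is a line bundle numerically equivalent to $L$. For a globally generated vector bundle $E$ we put $M_E=\ker(H^0(E)\otimes\cO\to E)$.
\end{notation}

\subsection{Multilinear Koszul complexes}
Let $X$ be a connected reduced projective scheme and $L$ an ample line bundle, with $V=H^0(L)$. Following Green \cite{Gr}, let $K_{i,j}(X,L)$ be the cohomology at the middle term of
\[
\textstyle\bigwedge^{i+1}V\otimes H^0(L^{j-1})\lra\bigwedge^iV\otimes H^0(L^j)\lra\bigwedge^{i-1}V\otimes H^0(L^{j+1}).
\]
Then $L$ satisfies \emph{property $N_p$} if $K_{i,j}(X,L)=0$ for $0\leq i\leq p$ and $j\geq2$.

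Let $L_1,\dots,L_m$ be globally generated line bundles. Put $I=\{1,\dots,m\}$ and $V_j=H^0(L_j)$. For $S\subset I$, write $L_S$ and $V_S$ for the tensor products over $j\in S$. Consider the complex
\[
\cK=\bigotimes_{j\in I}\big[V_j\otimes\cO_X\to L_j\big],\qquad
\cK^i=\bigoplus_{|S|=i}L_S\otimes V_{I\setminus S}.
\]
Its differential is the signed sum of the maps that multiply one factor $V_j$ into $L_S$. We denote its complex of global sections by $\sC(L_1,\dots,L_m)$.

The complex $\cK$ resolves $M_{L_1}\otimes\dots\otimes M_{L_m}$. Hence $\cK^1\to\cK^2\to\cdots$ resolves the vector bundle
\[
\cQ(L_1,\dots,L_m):=(V_I\otimes\cO_X)\big/(M_{L_1}\otimes\dots\otimes M_{L_m}).
\]
If $L_S$ is acyclic for all $S\neq\emptyset$, it follows that
\begin{equation}\label{eq:CQ}
H^{i+1}\big(\sC(L_1,\dots,L_m)\big)\cong H^i\big(X,\cQ(L_1,\dots,L_m)\big),\qquad i\geq1 .
\end{equation}

\begin{definition}\label{de:positive}
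Let $p\geq0$. An ample line bundle $L$ on a variety is \emph{$p$-positive} if the following hold, where $L_1,L_2,\dots$ denote arbitrary twists of $L$.
\begin{itemize}
\item[(P1)] Every twist of $L^q$, for $q\geq1$, is globally generated and acyclic.
\item[(P2)] The bundle $M_{L_1}\otimes\dots\otimes M_{L_k}\otimes N$ is acyclic for $k\leq p+1$ and every twist $N$ of $L^q$ with $q\geq2$.
\item[(P3)] The bundle $\cQ(L_1,\dots,L_m)$ is acyclic for $1\leq m\leq p+2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:Np}
A $p$-positive line bundle satisfies property $N_p$.
\end{lemma}

\begin{proof}
Let $0\leq i\leq p$. The sequence $0\to\bigwedge^{i+1}M_L\to\bigwedge^{i+1}V\otimes\cO\to\bigwedge^iM_L\otimes L\to0$ embeds $K_{i,j}(X,L)$ in $H^1(\bigwedge^{i+1}M_L\otimes L^{j-1})$. For $j\geq3$ this group vanishes by (P2), since an exterior power is a summand of the tensor power.

For $j=2$, take $m=i+2$ and $L_1=\dots=L_m=L$. The antisymmetric part of $\cK=[V\otimes\cO\to L]^{\otimes m}$ is the Koszul complex, with $\bigwedge^{m-k}V\otimes L^k$ in degree $k$. Thus $K_{i,2}(X,L)$ is a summand of $H^2(\sC(L,\dots,L))$, which vanishes by (P1), (P3) and \eqref{eq:CQ}.
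\end{proof}

The next example shows that one cannot allow $q=1$ in (P2).

\begin{example}\label{ex:failure}
Let $X$ be a nodal or cuspidal cubic, with normalisation $\kappa:\PP^1\to X$, and let $\deg L=n\geq3$. The bundle $\kappa^*M_L$ has rank $n-1$, degree $-n$ and no sections, so it is $\cO(-1)^{\oplus(n-2)}\oplus\cO(-2)$. This gives a generically surjective map $M_L^{\otimes k}\otimes L\to\kappa_*\cO(n-2k)$. Hence $H^1(M_L^{\otimes k}\otimes L)\neq0$ whenever $2k\geq n+2$. For $k=p+1$ and $n=p+3$, this is the range $p\geq3$.
\end{example}

\subsection{Abelian varieties}
Let $L$ be ample on an abelian variety $B$. We use the notion of a $\QQ$-twisted sheaf $F\langle xL\rangle$ satisfying $\mathrm{IT}(0)$, as in \cite{JP}. For an integer $x$, it means that $F\otimes N$ is acyclic for every twist $N$ of $L^x$. Jiang--Pareschi define the \emph{basepoint-freeness threshold}
\[
\beta(L)=\inf\{x\in\QQ \mid \mathcal I_0\langle xL\rangle\text{ is }\mathrm{IT}(0)\}.
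\]
If $B$ is a point we set $\beta(L)=0$. We need the following facts; see \cite[\S8]{JP} and \cite[\S3]{Ca}.
\begin{itemize}
\item[(a)] The number $\beta(L)$ depends only on the numerical class of $L$. One has $\beta(L)\leq1$ and $\beta(L^n)=\beta(L)/n$.
\item[(b)] If $\beta=\beta(L)<1$, then $L$ is globally generated, and $M_L\langle xL\rangle$ is $\mathrm{IT}(0)$ for all rational $x>\beta/(1-\beta)$.
\item[(c)] A tensor product of $\QQ$-twisted vector bundles satisfying $\mathrm{IT}(0)$ again satisfies $\mathrm{IT}(0)$.
\end{itemize}
The next lemma is Caucci's argument, applied to several twists at once.

\begin{lemma}\label{lm:abelian}
If $\beta(L)<1/(p+2)$, then $L$ is $p$-positive.
\end{lemma}

\begin{proof}
The case of a point is trivial. Otherwise (P1) follows from (a), (b) and the acyclicity of ample line bundles. Let $1\leq k\leq p+1$ and $q\geq1$. Since $\beta/(1-\beta)<1/(p+1)\leq q/k$, each $M_{L_j}\langle\frac qkL\rangle$ is $\mathrm{IT}(0)$. By (c), the bundle $M_{L_1}\otimes\dots\otimes M_{L_k}\otimes N$ is acyclic for every twist $N$ of $L^q$. This proves (P2). The case $q=1$ proves (P3), because $\cQ(L_1,\dots,L_m)$ is filtered by the bundles
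\[
M_{L_1}\otimes\dots\otimes M_{L_{j-1}}\otimes L_j\otimes V_{j+1}\otimes\dots\otimes V_m,\qquad 1\leq j\leq m.\qedhere
\]
\end{proof}

\subsection{Chains of lines and cuspidal cubics}\label{se:models}
Let $\sA=\bigoplus_{q\geq0}\sA_q$ be a commutative graded algebra with $\sA_0=\CC$. For a finite ordered set $T$, multiplication defines a complex as above:
\[
\sC_T(\sA)^i=\bigoplus_{S\subset T,\ |S|=i}\sA_i\otimes\sA_1^{\otimes(T\setminus S)}.
\]
Two kinds of algebra will occur. In each, $\sA_q$ has a basis of symbols $t_{q,b}$ for $q\geq1$.

\begin{itemize}
\item Let $J$ be a closed interval with distinct integer endpoints. The algebra $\sA(J)$ has basis $t_{q,b}$ with $b\in\ZZ$ and $b/q\in J$. The product $t_{q,b}\,t_{q',b'}$ is $t_{q+q',b+b'}$ if $b/q$ and $b'/q'$ lie in a common interval $[a,a+1]$ with $a\in\ZZ$, and is zero otherwise. This is the section ring of a chain of lines.
\item Let $n\geq3$. The algebra $\sA(n)$ has basis $t_{q,b}$ with $b\in\{0,2,3,\dots,qn\}$, and $t_{q,b}\,t_{q',b'}=t_{q+q',b+b'}$. This is the section ring of $\cO(n\cdot\infty)$ on the cuspidal cubic with affine part $\mathrm{Spec}\,\CC[t^2,t^3]$.
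\end{itemize}

\begin{lemma}\label{lm:models}
Let $i\geq2$. Then $H^i(\sC_T(\sA(J)))=0$ for all $T$, and $H^i(\sC_T(\sA(n)))=0$ for $|T|<n$.
\end{lemma}

\begin{proof}
Let $(\Gamma,\cO(1))$ be the corresponding curve, and put $m=|T|$. In both cases $\cO(q)$ is globally generated and acyclic for $q\geq1$. By \eqref{eq:CQ} we must show that $H^1(\Gamma,\cQ)=0$, where $\cQ=\cQ(\cO(1),\dots,\cO(1))$. For a chain of lines this holds because $\cQ$ is a quotient of a trivial bundle and $H^1(\cO_\Gamma)=0$.

For the cuspidal cubic, $H^1(\cQ)$ is dual to $\mathrm{Hom}(\cQ,\cO_\Gamma)$. This is the space of linear forms on $\sA_1^{\otimes m}$ that vanish on $M_x^{\otimes m}$ for every $x\in\Gamma$, where $M_x\subset\sA_1$ consists of the sections vanishing at $x$. As $\dim\sA_1=n$, there are points $x_1,\dots,x_n$ and a basis $s_1,\dots,s_n$ of $\sA_1$ with $s_a(x_c)=0$ for $a\neq c$. If $m<n$, each tensor $s_{a_1}\otimes\dots\otimes s_{a_m}$ omits some index $c$, and so lies in $M_{x_c}^{\otimes m}$. Hence every such linear form is zero.
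\end{proof}

\section{Pinched bundles and parabolic modules}\label{se:pinch}

\subsection{Pinched towers}
We first isolate the geometry that enters the proof.

\begin{definition}\label{de:pinch}
A variety $X$ is a \emph{pinched bundle} over a variety $Y$ if there are a $\PP^1$-bundle $\pi:Z\to Y$, an effective divisor $\partial\subset Z$, and a commutative square of finite morphisms
\[
\begin{tikzcd}
\partial \arrow[r,hook]\arrow[d,"h"'] & Z\arrow[d,"\kappa"]\\
Y\arrow[r,"\iota"'] & X
\end{tikzcd}
\]
with the following properties.
\begin{enumerate}
\item Either $\partial=D_0+D_\infty$ for two disjoint sections of $\pi$ (the \emph{nodal case}), or $\partial=2D_0$ for one section (the \emph{cuspidal case}).
\item Each of these sections $D$ has numerically trivial normal bundle. The map $h|_D$ is an isomorphism, and the automorphism $\pi|_D\circ(h|_D)^{-1}$ of $Y$ preserves the numerical class of every line bundle.
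\item The natural map $\cO_X\to\kappa_*\cO_Z\times_{\kappa_*\cO_\partial}\iota_*\cO_Y$ is an isomorphism.
\end{enumerate}
The \emph{ruling degree} of a line bundle $L$ on $X$ is the degree of $\kappa^*L$ on a fibre of $\pi$.
\end{definition}

By (3) there is an exact sequence
\begin{equation}\label{eq:conductor}
0\lra\kappa_*\cO_Z(-\partial)\lra\cO_X\lra\iota_*\cO_Y\lra0 .
\end{equation}
In particular $\iota$ is a closed embedding, and we regard $Y$ as a subvariety of $X$. The map $\kappa$ is surjective. An ample line bundle has positive ruling degree, since $\kappa$ is finite.

\begin{definition}
A \emph{pinched tower} is a sequence $B=X_0\subset X_1\subset\dots\subset X_r=X$, where $B$ is an abelian variety, possibly a point, and each $X_i$ is a pinched bundle over $X_{i-1}$.
\end{definition}

\subsection{Moduli of parabolic modules}
Let $C$ be an integral projective curve of arithmetic genus $g$ with planar singularities. The degree of a sheaf $F$ of rank one is $\chi(F)-\chi(\cO_C)$. We use two standard results.
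\begin{itemize}
\item The scheme $\Jac_C$ is a variety of dimension $g$ with local complete intersection singularities \cite{AIK}.
\item Fix a smooth point $c\in C$. For $e\geq2g-1$, the Abel map $\Hilb^e(C)\to\Jac_C$, $E\mapsto\mathcal I_E(ec)$, is smooth \cite[\S8]{AK80}.
\end{itemize}

The following description goes back to \cite{OS,AK90}. We prove it here because we need its scheme-theoretic form.

\begin{proposition}\label{pr:jac}
Let $x\in C$ be a node or an ordinary cusp, and let $\nu:C'\to C$ be the normalisation at $x$. Then $\Jac_C$ is a pinched bundle over $\Jac_{C'}$.
\end{proposition}

\begin{proof}
Put $X=\Jac_C$ and $Y=\Jac_{C'}$. Let $Q$ be the divisor on $C'$ with $\nu_*\cO(-Q)=\mathfrak m_x$. It is $q_0+q_\infty$ for a node and $2q_0$ for a cusp, and it lies in the smooth locus. Let $\cU$ be a universal sheaf on $C'\times Y$. The pushforward of $\cU|_{Q\times Y}$ to $Y$ is a vector bundle of rank two. Let $\pi:Z\to Y$ be its bundle of lines. A point of $Z$ is a parabolic module $(M,\ell)$, where $\ell\subset H^0(M|_Q)$ is a line. Define
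\[
\kappa(M,\ell)=\ker\big(\nu_*M\to H^0(M|_Q)/\ell\big),
\]
the quotient being supported at $x$.

Sending $(q,M)$ to the kernel of $H^0(M|_Q)\to M|_q$ embeds $Q\times Y$ in $Z$ as a divisor $\partial$ of the form required in (1). On it, $\kappa(q,M)=\nu_*M(-q)$. Thus $\kappa|_\partial=\iota\circ h$, where
\[
h(q,M)=M(q_0-q),\qquad \iota(M)=\nu_*M(-q_0).
\]
All these formulae make sense in families. For a cusp, the normal bundle of $D_0$ is trivial. For a node, the two normal bundles are $\cU|_{q_0\times Y}\otimes\cU|_{q_\infty\times Y}^{-1}$ and its inverse. They are numerically trivial because the smooth locus of $C'$ is connected. The automorphisms in (2) are translations by points of the connected group $\mathrm{Pic}^0(C')$. This proves (2).

The sheaf $\kappa(M,\ell)$ is invertible at $x$ exactly when $\ell$ generates $M|_Q$, that is, away from $\partial$. Over the open set of sheaves $F$ invertible at $x$, the map $\kappa$ has inverse $F\mapsto(\nu^*F,F|_x)$. Any other $F$ equals $\nu_*M$ for a unique torsion-free sheaf $M$. So $\iota$ is injective, its image is the complement of this open set, and $\kappa$ is finite and birational.

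It remains to prove (3). Let $\cR$ be the fibre product appearing there. The map $h$ is the composite of an automorphism of $Q\times Y$ with the projection to $Y$, so it is flat of degree two. Therefore $\cO_X\subset\cR\subset\kappa_*\cO_Z$. The three sheaves agree away from $\iota(Y)$, and the second inclusion is strict at the generic point $\xi$ of $\iota(Y)$.

Take $e\geq2g-1$, and let $U\subset C\times(C^{\mathrm{sm}})^{e-1}$ be the open set of tuples of distinct points. It is \'etale over $\Hilb^e(C)$, hence smooth over $X$. The preimage of $\iota(Y)$ is the irreducible divisor on which the first coordinate equals $x$, and its generic point maps to $\xi$. Normalisation commutes with smooth base change, and $x$ has $\delta$-invariant one. So $\cO_{X,\xi}$ has colength one in its normalisation, which forces $\cR_\xi=\cO_{X,\xi}$. Thus $\cR$ and $\cO_X$ agree in codimension one. Since $X$ is Cohen--Macaulay and $\cR$ is a subsheaf of its function field, they are equal.
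\end{proof}

\section{Comparison results for pinched bundles}\label{se:comparison}

The inductive step is the following statement, whose proof occupies this section.

\begin{proposition}\label{pr:step}
Let $X$ be a pinched bundle over $Y$, and let $L$ be an ample line bundle on $X$ of ruling degree $n\geq p+3$. If $L_Y:=L|_Y$ is $p$-positive, then $L$ is $p$-positive.
\end{proposition}

We keep these hypotheses and the notation of Definition \ref{de:pinch} throughout, and we write $D=D_0$.

\subsection{Sections}
The bundle $\cE=\pi_*\cO(D)$ is an extension of the normal bundle of $D$ by $\cO_Y$. So for $e\geq-1$ we have $R^1\pi_*\cO(eD)=0$, and
\begin{equation}\label{eq:push}
\pi_*\cO(eD)=\Sym^e\cE\quad\text{is filtered by numerically trivial line bundles.}
\end{equation}
By Definition \ref{de:pinch}(2), if $N$ is a twist of $L^q$, then
\begin{equation}\label{eq:shape}
\kappa^*N\cong\pi^*N'(qnD),\qquad\cO(\partial)\cong\pi^*\eta\,(2D),
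\end{equation}
where $N'$ is a twist of $L_Y^q$ and $\eta$ is numerically trivial.

\begin{lemma}\label{lm:sections}
Let $N$ be a twist of $L^q$, with $q\geq1$. Then $\kappa^*N(-\partial)$ is globally generated and acyclic, and there is an exact sequence
\begin{equation}\label{eq:sections}
0\lra H^0(Z,\kappa^*N(-\partial))\lra H^0(X,N)\lra H^0(Y,N|_Y)\lra0 .
\end{equation}
The line bundle $L$ satisfies \textup{(P1)}.
\end{lemma}

\begin{proof}
The bundle $\kappa^*N(-\partial)$ has degree $qn-2\geq1$ on the fibres of $\pi$. By \eqref{eq:push} and \eqref{eq:shape}, its pushforward is filtered by twists of $L_Y^q$. These are globally generated and acyclic, so the same is true of the pushforward, and of $\kappa^*N(-\partial)$ itself. Tensoring \eqref{eq:conductor} with $N$ now gives \eqref{eq:sections} and the acyclicity of $N$. The sections in the first term of \eqref{eq:sections} generate $N$ away from $Y$. Lifts of the sections in the last term generate it along $Y$.
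\end{proof}

\subsection{Tensor products of kernel bundles}

\begin{lemma}\label{lm:filtration}
Let $L_1$ be a twist of $L$. Then $\kappa^*M_{L_1}$ is filtered by sheaves of the following four types, where $L'$ ranges over twists of $L_Y$:
\[
\textup{(i)}\ \ \pi^*M_{L'},\qquad
\textup{(ii)}\ \ \pi^*L'(-D),\qquad
\textup{(iii)}\ \ \cO_Z(-\partial),\qquad
\textup{(iv)}\ \ h^*M_{L'}.
\]
The sheaves of type \textup{(iv)} are supported on $\partial$.
\end{lemma}

\begin{proof}
Put $\cL=\kappa^*L_1$ and $V'=H^0(Y,L_1|_Y)$. Evaluation maps the sequence \eqref{eq:sections} onto $0\to\cL(-\partial)\to\cL\to\cL|_\partial\to0$. Taking kernels gives
\[
0\lra M_{\cL(-\partial)}\lra\kappa^*M_{L_1}\lra\ker\big(V'\otimes\cO_Z\to\cL|_\partial\big)\lra0 .
\]
The last term contains $V'\otimes\cO_Z(-\partial)$, with quotient $h^*M_{L_1|_Y}$. This accounts for types (iii) and (iv).

Write $\cL(-\partial)=\pi^*L'(eD)$ with $e=n-2$, and let $E=L'\otimes\Sym^e\cE$ be its pushforward. The relative Euler sequence identifies the kernel of $\pi^*E\to\cL(-\partial)$, and we obtain
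\[
0\lra\pi^*M_E\lra M_{\cL(-\partial)}\lra\pi^*\big(L'\otimes\det\cE\otimes\Sym^{e-1}\cE\big)(-D)\lra0 .
\]
The last term is filtered by sheaves of type (ii). The bundle $E$ is filtered by twists of $L_Y$, which are acyclic and globally generated. Hence $M_E$ is filtered by their kernel bundles, and this gives type (i).
\end{proof}

\begin{lemma}\label{lm:P2}
The line bundle $L$ satisfies \textup{(P2)}.
\end{lemma}

\begin{proof}
Let $\sG_a$ be the class of vector bundles on $Y$ filtered by bundles $M_{L'_1}\otimes\dots\otimes M_{L'_i}\otimes N'$, where $i\leq a$, the $L'_j$ are twists of $L_Y$, and $N'$ is a twist of $L_Y^q$ for some $q\geq2$. Its members are acyclic when $a\leq p+1$. The class is preserved by the automorphisms in Definition \ref{de:pinch}(2), and by tensoring with twists of $\cO_Y$ or of $L_Y$. By \eqref{eq:sections}, the bundle $M_{L_j}|_Y$ is an extension of $M_{L_j|_Y}$ by a trivial bundle. So tensoring with $M_{L_j}|_Y$ sends $\sG_a$ to $\sG_{a+1}$.

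We claim that
\begin{equation}\label{eq:claim}
\pi^*G(eD)\otimes\kappa^*(M_{L_1}\otimes\dots\otimes M_{L_k})
\quad\text{is acyclic if } G\in\sG_a,\ \ a+k\leq p+1,\ \ e\geq2k-1 .
\end{equation}
For $k=0$ this follows from \eqref{eq:push}. For $k\geq1$, filter $\kappa^*M_{L_k}$ by Lemma \ref{lm:filtration}, and tensor with the remaining factors, which are locally free. The graded pieces of types (i), (ii) and (iii) are again of the form \eqref{eq:claim}, with $(a,k,e)$ replaced respectively by
\[
(a+1,k-1,e),\qquad(a,k-1,e-1),\qquad(a,k-1,e-2).
\]
They are acyclic by induction on $k$.

A piece of type (iv) is a vector bundle on $\partial$. It is filtered by its restrictions to the sections in $\partial$, tensored with numerically trivial line bundles. Identify such a section with $Y$ by means of $h$. Then $\pi^*G(eD)$ restricts to a member of $\sG_a$, each $\kappa^*M_{L_j}$ restricts to $M_{L_j}|_Y$, and $h^*M_{L'}$ restricts to $M_{L'}$. So the restriction lies in $\sG_{a+k}$ and is acyclic. This proves \eqref{eq:claim}.

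Now let $F=M_{L_1}\otimes\dots\otimes M_{L_k}\otimes N$ be as in (P2). Then $F|_Y$ lies in $\sG_k$. By \eqref{eq:shape}, the bundle $\kappa^*F(-\partial)$ is of the form \eqref{eq:claim} with $a=0$ and
\[
e=qn-2\geq2p+4\geq2k-1 .
\]
Both bundles are acyclic, and hence so is $F$, by \eqref{eq:conductor}.
\end{proof}

\subsection{Twisted section algebras}
Let $\sA$ be a commutative graded algebra with $\sA_0=\CC$ and finite-dimensional graded pieces. Suppose it has a second grading $\sA_q=\bigoplus_{u\in\ZZ^r}\sA_{q,u}$. Given numerically trivial line bundles $\eta_1,\dots,\eta_r$ on $Y$, put $\eta^u=\bigotimes_i\eta_i^{u_i}$, and define a sheaf of graded algebras by
\[
\cA_q=\bigoplus_u\sA_{q,u}\otimes\eta^u .
\]
Let $L'_1,\dots,L'_m$ be twists of $L_Y$, and put $W_j=H^0(Y,L'_j\otimes\cA_1)$. Multiplication defines a complex $\cK_\sA$ of vector bundles on $Y$, with
\[
\cK_\sA^i=\bigoplus_{S\subset I,\ |S|=i}L'_S\otimes\cA_i\otimes W_{I\setminus S}.
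\]
The next lemma explains why (P2) is needed only for $q\geq2$.

\begin{lemma}\label{lm:twisted}
Let $1\leq m\leq p+2$. Suppose that $H^i(\sC_T(\sA))=0$ for $i\geq2$ and $|T|\leq m$. Then the complex of global sections $H^0(Y,\cK_\sA)$ is exact in degrees $\geq2$.
\end{lemma}

\begin{proof}
Let $P_j$ be the kernel of the surjection $W_j\otimes\cO_Y\to L'_j\otimes\cA_1$. It is a direct sum of kernel bundles of twists of $L_Y$. Let $F^a\subset\cK_\sA$ be spanned by the tensors in which at least $a$ of the factors $W_j\otimes\cO_Y$ lie in $P_j$. Multiplication by a local section of $P_j$ is zero, so $F^a$ is a subcomplex, and
\[
F^a/F^{a+1}\cong\bigoplus_{T\subset I,\ |T|=m-a}\ \bigoplus_u\ P_{I\setminus T}\otimes L'_T\otimes\eta^u\otimes\sC_T(\sA)_u .
\]
Here $P_{I\setminus T}=\bigotimes_{j\notin T}P_j$, and the subscript $u$ refers to the second grading. We examine the possibilities for $T$.
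\begin{itemize}
\item The term $T=\emptyset$ is the subcomplex $F^m=P_I$, placed in degree zero.
\item If $|T|=1$, then $\sC_T(\sA)$ is the identity map of $\sA_1$, so it is exact.
\item If $|T|\geq2$, the first differential of $\sC_T(\sA)$ is injective. By hypothesis, its cohomology lies in degree one.
\end{itemize}
It follows that $\cH^0(\cK_\sA)=P_I$ and that $\cH^i(\cK_\sA)=0$ for $i\geq2$. It also follows that $\cH^1(\cK_\sA)$ is filtered by bundles
\[
P_{I\setminus T}\otimes L'_T\otimes\eta^u,\qquad|T|\geq2 .
\]
These are acyclic by (P2) for $L_Y$.

Let $\cZ$ be the kernel of $\cK_\sA^1\to\cK_\sA^2$. There is an exact sequence
\[
0\lra(W_I\otimes\cO_Y)/P_I\lra\cZ\lra\cH^1(\cK_\sA)\lra0 .
\]
The first term is a direct sum of bundles $\cQ(L'_1\otimes\eta^{u_1},\dots,L'_m\otimes\eta^{u_m})$, which are acyclic by (P3) for $L_Y$. So $\cZ$ is acyclic. The complex $\cK_\sA^1\to\cK_\sA^2\to\cdots$ resolves $\cZ$, and its terms are acyclic by (P1) for $L_Y$. Hence for $i\geq2$ the cohomology of $H^0(Y,\cK_\sA)$ in degree $i$ is $H^{i-1}(Y,\cZ)=0$.
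\end{proof}

\subsection{Degeneration of the multilinear complex}
Fix twists $L_1,\dots,L_m$ of $L$, with $1\leq m\leq p+2$. Note that $m<n$. Put $\sC=\sC(L_1,\dots,L_m)$ and $L'_j=L_j|_Y$. We identify the sections $D_0$ and $D_\infty$ with $Y$ by means of $h$, and denote their conormal bundles by $\eta_0$ and $\eta_\infty$. In both lemmas below, we use that a finitely filtered complex is exact in any degree in which its associated graded complex is exact.

\begin{lemma}\label{lm:cusp}
In the cuspidal case, $H^i(\sC)=0$ for $i\geq2$.
\end{lemma}

\begin{proof}
Let $N$ be a twist of $L^q$, with $q\geq1$. Filter $H^0(X,N)\subset H^0(Z,\kappa^*N)$ by the order of vanishing along $D$. Taking leading terms gives injections
\[
\mathrm{gr}^bH^0(X,N)\lra H^0(Y,N|_Y\otimes\eta_0^b),
\]
compatible with products. The source is zero for $b>qn$. By \eqref{eq:sections}, the map is bijective for $b=0$, and the source is zero for $b=1$. For $2\leq b\leq qn$, the $b$-th step of the filtration is all of $H^0(Z,\kappa^*N(-bD))$. The map is then bijective, because $\kappa^*N(-(b+1)D)$ is acyclic by \eqref{eq:push} and \eqref{eq:shape}.

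Therefore $\mathrm{gr}\,\sC\cong H^0(Y,\cK_\sA)$ for $\sA=\sA(n)$, where $t_{q,b}$ is twisted by $\eta_0^b$. Since $m<n$, Lemmas \ref{lm:models} and \ref{lm:twisted} apply.
\end{proof}

In the nodal case the gluing survives in the associated graded complex, and a further step is needed.

\begin{lemma}\label{lm:node}
In the nodal case, $H^i(\sC)=0$ for $i\geq2$.
\end{lemma}

\begin{proof}
\emph{Step 1: sections.} Let $N$ be a twist of $L^q$, with $q\geq1$. Since $D_0$ and $D_\infty$ are disjoint,
\[
H^0(Z,\kappa^*N)=\bigoplus_{b=0}^{qn}H_b(N),\qquad
H_b(N):=H^0\big(Z,\kappa^*N(-bD_0-(qn-b)D_\infty)\big),
\]
and $H_b(N)\cdot H_{b'}(N')\subset H_{b+b'}(N\otimes N')$. The line bundle defining $H_b(N)$ is trivial on the fibres of $\pi$. So restriction to either section gives an isomorphism:
\[
r_0:H_b(N)\xrightarrow{\ \cong\ }H^0(Y,N|_Y\otimes\eta_0^{\,b}),\qquad
r_\infty:H_b(N)\xrightarrow{\ \cong\ }H^0(Y,N|_Y\otimes\eta_\infty^{\,qn-b}).
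\]
Both are compatible with products. By Definition \ref{de:pinch}(3),
\begin{equation}\label{eq:glued}
H^0(X,N)=H_\partial(N)\oplus\bigoplus_{0<b<qn}H_b(N),
\end{equation}
where $H_\partial(N)=\{s_0+s_{qn}\in H_0(N)\oplus H_{qn}(N)\mid r_0(s_0)=r_\infty(s_{qn})\}$.

\emph{Step 2: a filtration.} By a \emph{unit interval} we mean an interval $[a,a+1]$ with $a\in\ZZ$. Let $\varphi$ be the function on $[0,n]$ that equals $a(n-a)$ at each integer $a$ and is linear on each unit interval. Give $H_b(N)$ the height $q\,\varphi(b/q)$. Both $H_0(N)$ and $H_{qn}(N)$ have height zero, so each summand of \eqref{eq:glued} is homogeneous. By concavity,
\[
(q+q')\,\varphi\Big(\frac{b+b'}{q+q'}\Big)\geq q\,\varphi\Big(\frac bq\Big)+q'\varphi\Big(\frac{b'}{q'}\Big),
\]
with equality exactly when $b/q$ and $b'/q'$ lie in a common unit interval. Hence total height defines a finite decreasing filtration of $\sC$. The complex $\mathrm{gr}\,\sC$ has the same terms as $\sC$. Its differential is formed with the product
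\[
s*s'=\begin{cases}ss'&\text{if $b/q$ and $b'/q'$ lie in a common unit interval,}\\0&\text{otherwise,}\end{cases}
\]
for $s\in H_b(N)$ and $s'\in H_{b'}(N')$, where $N'$ is a twist of $L^{q'}$.

\emph{Step 3: weights.} Let $(\epsilon_a)_{a\in\ZZ/n}$ be the standard basis of $\ZZ^{\ZZ/n}$. Write $b=qa+v$ with $a \in \ZZ$ and $0\leq v\leq q$, and give $H_b(N)$ the weight
\[
(q-v)\,\epsilon_a+v\,\epsilon_{a+1}.
\]
This does not depend on the choice of $a$ and $v$. Both $H_0(N)$ and $H_{qn}(N)$ have weight $q\epsilon_0$, so each summand of \eqref{eq:glued} is homogeneous. The weight is linear in $(q,b)$ as long as $b/q$ stays in one unit interval, so it is additive for $*$. Thus $\mathrm{gr}\,\sC$ is the direct sum of its weight spaces.

Every weight $w$ occurring in $\mathrm{gr}\,\sC$ has non-negative integer entries with sum $m$. Since $m<n$, some entry $w_c$ is zero. For $c\in\{1,\dots,n\}$, let $\sC^{(c)}$ be the sum of the weight spaces with $w_c=0$. Each weight space is a summand of some $\sC^{(c)}$. So it suffices to show that $\sC^{(c)}$ is exact in degrees $\geq2$.

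\emph{Step 4: cutting the cycle.} As weights are non-negative, $\sC^{(c)}$ is the complex formed from the subspaces $H^0(X,N)^{(c)}\subset H^0(X,N)$ on which $w_c=0$. The space $H_b(N)$ has $w_c=0$ exactly when $b/q$ is at distance at least one from $c+n\ZZ$. In that case there is a unique $\tilde b\in\{b,\,b-qn\}$ with
\[
\tilde b/q\in J:=[c+1-n,\ c-1].
\]
Every integer $\tilde b$ with $\tilde b/q\in J$ corresponds to exactly one summand of \eqref{eq:glued}. The value $\tilde b=0$ occurs when $c\neq n$, and corresponds to $H_\partial(N)$.

Let $\sA=\sA(J)$, and twist $t_{q,\tilde b}$ by $\eta_0^{\max(\tilde b,0)}\otimes\eta_\infty^{\max(-\tilde b,0)}$. The two exponents define a $\ZZ^2$-grading of $\sA$, since basis elements with indices of opposite signs have product zero. Define an isomorphism
\[
H^0(X,N)^{(c)}\xrightarrow{\ \cong\ }H^0(Y,N|_Y\otimes\cA_q)
\]
by $r_0$ on the summands with $\tilde b>0$, by $r_\infty$ on those with $\tilde b<0$, and by the common value $r_0(s_0)=r_\infty(s_{qn})$ on $H_\partial(N)$.

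We check that this carries $*$ to the product of $\cA$.
\begin{itemize}
\item If the two indices are non-zero and of the same sign, use the multiplicativity of $r_0$ or of $r_\infty$.
\item If they have opposite signs, the two ratios $b/q$ and $b'/q'$ lie in $[0,c-1]$ and $[c+1,n]$. Both products are zero.
\item Let $s=s_0+s_{qn}\in H_\partial(N)$, so that $c\neq n$. If $\tilde b'>0$, then $b'/q'\leq n-2$, and so $s*s'=s_0*s'$. If $\tilde b'<0$, then $b'/q'\geq2$, and so $s*s'=s_{qn}*s'$. If $\tilde b'=0$, then $s*s'=s_0s'_0+s_{qn}s'_{q'n}$. In each case we conclude by the multiplicativity of $r_0$ and $r_\infty$.
\end{itemize}
Hence $\sC^{(c)}\cong H^0(Y,\cK_\sA)$. The interval $J$ has length $n-2\geq1$, so Lemmas \ref{lm:models} and \ref{lm:twisted} apply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:step}]
Conditions (P1) and (P2) are Lemmas \ref{lm:sections} and \ref{lm:P2}. Condition (P3) follows from (P1), \eqref{eq:CQ} and Lemmas \ref{lm:cusp} and \ref{lm:node}.
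\end{proof}

\section{Syzygies and partial normalisation}\label{se:main}

\subsection{Property $N_p$ for pinched towers}
We can now prove the general criterion. For $r=0$ it is the theorem of Caucci \cite{Ca}.

\begin{theorem}\label{thm:main}
Let $B=X_0\subset\dots\subset X_r=X$ be a pinched tower, $L$ an ample line bundle on $X$, and $p\geq0$. Suppose that
\begin{itemize}
\item $\beta(L|_B)<1/(p+2)$;
\item $L|_{X_i}$ has ruling degree at least $p+3$ for $1\leq i\leq r$.
\end{itemize}
Then $L$ is $p$-positive. In particular, it satisfies property $N_p$.
\end{theorem}

\begin{proof}
The line bundle $L|_B$ is $p$-positive by Lemma \ref{lm:abelian}. By Proposition \ref{pr:step} and induction on $i$, so is each $L|_{X_i}$. Now apply Lemma \ref{lm:Np}.
\end{proof}

\begin{corollary}\label{co:powers}
Let $A$ be ample on a pinched tower $X$, and let $n\geq p+3$. Then every twist of $A^n$ is $p$-positive and satisfies $N_p$.
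\end{corollary}

\begin{proof}
The ruling degrees of $A$ are positive integers, so those of $A^n$ are at least $n$. Moreover $\beta(A^n|_B)\leq1/n<1/(p+2)$.
\end{proof}

\subsection{Compactified Jacobians}

\begin{theorem}\label{thm:jac}
Let $C$ be an integral projective curve whose singularities are nodes and ordinary cusps. Let $A$ be ample on $\Jac_C$, and let $n\geq p+3$. Then every twist of $A^n$ satisfies property $N_p$.
\end{theorem}

\begin{proof}
Normalise the singular points one at a time. By Proposition \ref{pr:jac}, this presents $\Jac_C$ as a pinched tower over the Jacobian of the normalisation of $C$. Apply Corollary \ref{co:powers}.
\end{proof}

Fix a line bundle $\lambda$ of degree $g-1$ on $C$. The \emph{theta line bundle} $\Theta$ on $\Jac_C$ has fibre $\det R\Gamma(C,F\otimes\lambda)^{-1}$ at $F$. It is ample \cite{Es}.

\begin{corollary}\label{co:sharp}
Let $C$ be as in Theorem \ref{thm:jac}, with normalisation $\PP^1$ and arithmetic genus $g\geq1$. For $n\geq1$, the line bundle $\Theta^n$ satisfies $N_p$ if and only if $n\geq p+3$.
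\end{corollary}

\begin{proof}
Only the necessity remains. We use the notation of Proposition \ref{pr:jac}. Along a fibre of $\pi$, the sheaves $\kappa(M,\ell)$ form the kernel of a surjection $\nu_*M\boxtimes\cO_{\PP^1}\to\CC_x\boxtimes\cO_{\PP^1}(1)$. So $\Theta$ has ruling degree one. By the projection formula, $\iota^*\Theta$ is a theta line bundle for $C'$. Hence $\Theta$ has ruling degree one at every step of the tower.

Here $X_0$ is a point. So $X_1\subset X=\Jac_C$ is a nodal or cuspidal cubic, on which $\Theta^n$ has degree $n$. If $n\leq2$, then $\Theta^n$ is not very ample on $X_1$. An ample line bundle satisfying $N_0$ is very ample, so $N_0$ fails.

Let $n\geq3$. It suffices to show that $N_{n-2}$ fails. Embed $X$ by $\Theta^n$, and apply Lemma \ref{lm:sections} with $p=0$ at each step. All sections on $X_{i-1}$ extend to $X_i$, and the sections on $X_i$ that vanish on $X_{i-1}$ have no other common zero. Therefore $X_1$ spans a $\PP^{n-1}$ whose intersection with $X$ is, as a set, equal to $X_1$. A general hyperplane $\Lambda\cong\PP^{n-2}$ of this span meets $X$ in exactly $n$ points.

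By \cite[Theorem 1.1]{EGHP}, if $X$ satisfies $N_k$ with $k\geq1$, then a linear space $\Lambda$ of dimension at most $k$ that meets $X$ in a finite scheme meets it in length at most $\dim\Lambda+1$. Taking $k=n-2$ gives a contradiction.
\end{proof}

\subsection{Rank one degenerations}
A \emph{rank one degeneration} in the sense of Mumford \cite[\S1]{Mu} is obtained from a principally polarised abelian variety $B$ and a point $\eta\in\mathrm{Pic}^0(B)\cong B$. One takes the $\PP^1$-bundle $\PP(\cO_B\oplus\eta)$, and glues its two distinguished sections transversally, after translating by $\eta$.

\begin{corollary}\label{co:mumford}
Let $A$ be an ample line bundle on a rank one degeneration. Then $A^n$ satisfies $N_p$ for $n\geq p+3$.
\end{corollary}

\begin{proof}
The two sections have normal bundles $\eta$ and $\eta^{-1}$, and translations preserve numerical classes. So the degeneration is a pinched bundle over $B$, and Corollary \ref{co:powers} applies.
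\end{proof}

\begin{thebibliography}{EGHP}

\bibitem[AN]{AN} V.~Alexeev and I.~Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. \textbf{51} (1999), 399--420.

\bibitem[AIK]{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[AK80]{AK80} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[AK90]{AK90} A.~Altman and S.~Kleiman, \emph{The presentation functor and the compactified Jacobian}, in: The Grothendieck Festschrift I, Birkh\"auser, 1990, 15--32.

\bibitem[Bh]{Bh} U.~Bhosle, \emph{Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves}, Ark. Mat. \textbf{30} (1992), 187--215.

\bibitem[Bu]{Bu} D.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

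\bibitem[Ca]{Ca} F.~Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory \textbf{14} (2020), 947--960.

\bibitem[Ch]{Ch} S.~Chintapalli, \emph{On syzygies of projective bundles over abelian varieties}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[Co]{Co} P.~Cook, \emph{Compactified Jacobians and curves with simple singularities}, in: Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 37--47.

\bibitem[EGHP]{EGHP} D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. \textbf{141} (2005), 1460--1478.

\bibitem[Es]{Es} E.~Esteves, \emph{Very ampleness for theta on the compactified Jacobian}, Math. Z. \textbf{226} (1997), 181--191.

\bibitem[Gr]{Gr} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

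\bibitem[HSS]{HSS} M.~Hering, H.~Schenck and G.~Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. \textbf{142} (2006), 1499--1506.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in: Ring theory II, Dekker, 1977, 171--223.

\bibitem[JT]{JT} M.~Jeon and S.~Tirabassi, \emph{Cohomological rank functions and syzygies of projective bundles on abelian varieties}, arXiv:2303.16023.

\bibitem[JP]{JP} Z.~Jiang and G.~Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 815--846.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Projective coordinate rings of abelian varieties}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 225--235.

\bibitem[Ko]{Ko} S.~Koizumi, \emph{Theta relations and projective normality of abelian varieties}, Amer. J. Math. \textbf{98} (1976), 865--889.

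\bibitem[Mu]{Mu} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, in: Algebraic geometry: open problems, Lecture Notes in Math. \textbf{997}, Springer, 1983, 348--375.

\bibitem[NW]{NW} W.~Niu and P.~Y.~Wei, \emph{Generalizing Green's syzygy theorems to symmetric products of curves}, arXiv:2610.16350.

\bibitem[OS]{OS} T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[Pa]{Pa} G.~Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\end{thebibliography}

\end{document}
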